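\documentclass[prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}

\title{Exact Range of Light Fermion Couplings in a Vector-like Extension of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree-level $W$, $Z$ and Higgs couplings that ordinary fermions can acquire by mixing with vector-like doublets and singlets are determined completely. The heavy fermions may be infinite in number and have any spectrum. Only a mass gap and a bound on the norm of the Yukawa matrices are assumed, and no expansion is made. For each electric charge, a set of $Z$ and Higgs couplings can occur if and only if it obeys four linear matrix inequalities. Three heavy doublets and three heavy singlets then suffice to realize it. When the $W$ couplings are included, the index of the mass operator appears as a bound on the number of positive eigenvalues of a $6\times6$ matrix. The largest possible flavor-changing Higgs couplings follow, and vector-like fermions in other representations cannot increase them.
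\end{abstract}

\maketitle

\section{Introduction}

A quark or lepton much heavier than $v=246$ GeV can be weakly coupled only if most of its mass is gauge invariant. When such a fermion mixes with the known ones, their Higgs and $Z$ couplings cease to be flavor diagonal. Fujikawa \cite{F} studied this effect in a model with one Higgs doublet and infinitely many vector-like doublets and singlets, where the three chiral generations result from the index of the mass operators. He argued that flavor-changing rates are acceptably small if the Yukawa couplings do not exceed the gauge coupling $g$ and the heavy masses start at a few TeV. His argument is an order of magnitude estimate. It assumes widely separated heavy levels and keeps only the lowest of them.

Much more is known today. The general form of the modified gauge couplings \cite{LL} has been supplemented by the matching of arbitrary vector-like quarks onto dimension-six operators \cite{APS}. Exact identities relate the Higgs couplings to the mixing matrices, both for Kaluza-Klein towers \cite{RS} and for finite models \cite{HRS}. Models with a few multiplets have been confronted with data in detail \cite{Dorsner,pheno}, recently in a survey of six lepton models \cite{DMSS}. These works start from the heavy sector and compute the light couplings. In the opposite direction, unitary dilation tells which matrices are blocks of a larger unitary mixing matrix \cite{dil}, but it involves neither the masses nor the Higgs couplings. Convex geometry has also been used to infer heavy states from dimension-eight operators \cite{ZZ}.

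We here ask which light fermion couplings can occur at all, given a lower bound on the heavy masses and an upper bound on the Yukawa matrices. We find conditions that are both necessary and sufficient. They hold at tree level to all orders in $v$, for any number of heavy fermions and any level spacing. To our knowledge no such characterization has been given before, even for finite models. It replaces estimates by attained maxima. For example, let the heavy masses be at least $\Lambda$ and the Higgs-induced mass matrices have norm at most $\eta$. In the limit of vanishing light masses, the possible Higgs coupling matrices $Y$ are then precisely those with
\begin{equation}
\|Y\|\le \frac{2\eta^3}{v(\Lambda^2+\eta^2)} .
\label{intro}
\end{equation}

Throughout, $\|\cdot\|$ is the Hilbert space norm or the operator norm, and $X\ge X'$ means that $X-X'$ is positive semidefinite. The number of positive eigenvalues of $X$ is $n_+(X)$. The Gram matrix of a pair of maps $(a,b)$ is the block matrix with entries $a^\dagger a$, $a^\dagger b$, $b^\dagger a$, $b^\dagger b$. A block matrix is a Gram matrix if and only if it is positive semidefinite.

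\section{A Vector-like Extension with a Mass Gap}

We first consider fermions of one electric charge $Q$. Let $D_L,D_R$ be the flavor spaces of the left- and right-handed doublet members $\psi$, and $S_L,S_R$ those of the singlets $\phi$. These Hilbert spaces may have infinite dimension. In the unitary gauge the mass and Yukawa terms of the model of Ref.~\cite{F} are
\begin{equation}
-{\cal L}=\bar\psi_LM\psi_R+\bar\phi_RN\phi_L
+\Big(1+\frac hv\Big)\big(\bar\psi_L\Delta\phi_R+\bar\phi_L\Delta'\psi_R\big)+{\rm h.c.},
\label{lag}
\end{equation}
where $\Delta$ and $\Delta'$ are $v/\sqrt2$ times the two Yukawa matrices. The gauge invariant masses $M:D_R\to D_L$ and $N:S_L\to S_R$ are closed and densely defined, and may be unbounded. We assume
\begin{gather}
\|Mx\|\ge\Lambda\|x\|,\qquad \|Ny\|\ge\Lambda'\|y\|,\qquad
\dim\ker M^\dagger=\dim\ker N^\dagger=3,\nonumber\\
\|\Delta\|\le\eta,\qquad\|\Delta'\|\le\eta' .
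\label{class}
\end{gather}
The four positive constants are fixed and satisfy
\begin{equation}
2\bar\eta<\Lambda_*,\qquad \bar\eta=\max(\eta,\eta'),\qquad\Lambda_*=\min(\Lambda,\Lambda').
\label{gap}
\end{equation}
They may be chosen differently for different charges, except that the two members of a doublet share $M$ and $\Lambda$. A \emph{model} means any set of operators obeying (\ref{class}). Degenerate and continuous heavy spectra are allowed. Bounds on individual Yukawa entries, as used in Ref.~\cite{F}, are treated at the end of Sec.~IV.

Every model has exactly three light Dirac fermions. To see this, write
\begin{equation}
{\cal M}=\begin{pmatrix}M&\Delta\\ \Delta'&N^\dagger\end{pmatrix},\qquad
H=\begin{pmatrix}0&{\cal M}\\ {\cal M}^\dagger&0\end{pmatrix}.
\end{equation}
Without Yukawa terms, the self-adjoint operator $H$ has three zero modes of each chirality and no other spectrum in $(-\Lambda_*,\Lambda_*)$. The Yukawa terms are a perturbation of norm at most $\bar\eta$. As they are turned on, the spectrum stays in the two disjoint sets $|\lambda|\le\bar\eta$ and $|\lambda|\ge\Lambda_*-\bar\eta$, and the spectral projector of the first set varies continuously in norm \cite{Kato}. This projector commutes with chirality, since $H$ anticommutes with it and the set is symmetric. Its rank therefore remains three in each chirality.

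Let $m={\rm diag}(m_1,m_2,m_3)$, with $0\le m_i\le\bar\eta$, be the light masses. The light wave functions are the columns of isometries $l=(l_D;l_S)$ and $r=(r_D;r_S)$ from $\mathbb C^3$ into $D_L\oplus S_L$ and $D_R\oplus S_R$. The equations ${\cal M}r=lm$ and ${\cal M}^\dagger l=rm$ read
\begin{align}
Mr_D&=l_Dm-\Delta r_S, & M^\dagger l_D&=r_Dm-\Delta'^\dagger l_S,\label{eqD}\\
Nl_S&=r_Sm-\Delta^\dagger l_D, & N^\dagger r_S&=l_Sm-\Delta' r_D.\label{eqS}
\end{align}
We introduce the $3\times3$ matrices
\begin{equation}
A=l_S^\dagger l_S,\qquad B=r_D^\dagger r_D,\qquad
C=l_S^\dagger\Delta'r_D,\qquad U=l_D^\dagger\Delta r_S .
\label{ABCU}
\end{equation}
With $T_3=\pm1/2$ the isospin of the doublet member, the neutral couplings of the light fermions $f$ are
\begin{equation}
{\cal L}=\frac g{c_W}Z_\mu\Big\{\bar f_L\gamma^\mu\big[T_3(1-A)-Qs_W^2\big]f_L
+\bar f_R\gamma^\mu\big[T_3B-Qs_W^2\big]f_R\Big\}
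-h\,(\bar f_LYf_R+{\rm h.c.}),
\end{equation}
where $vY=U+C$. Evaluating $l_D^\dagger Mr_D$ with each of the two equations (\ref{eqD}) gives
\begin{equation}
(1-A)m-U=mB-C,
\label{ward}
\end{equation}
and hence
\begin{equation}
vY=m-Am-mB+2C .
\label{Y}
\end{equation}
This identity is known \cite{RS,HRS}. We use it to express $C$ and $U$ through observables,
\begin{equation}
C=\tfrac12(vY-m+Am+mB),\qquad U=vY-C .
\label{obs}
\end{equation}
A set $(m,A,B,Y)$ is called \emph{attainable} if it arises in some model, for some choice of the mass eigenbasis.

\section{Exact Range of Light Fermion Couplings}

Consider the Gram matrices of $(l_D,\Delta r_S)$ and of $(\Delta'^\dagger l_S,r_D)$. They remain positive when a diagonal block is replaced by its upper bound from (\ref{class}). Thus
\begin{gather}
\begin{pmatrix}1-A&U\\U^\dagger&\eta^2(1-B)\end{pmatrix}\ge0,\label{I}\\
\begin{pmatrix}\eta'^2A&C\\C^\dagger&B\end{pmatrix}\ge0.\label{II}
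\end{gather}
The gap gives $(Mr_D)^\dagger Mr_D\ge\Lambda^2B$ and $(Nl_S)^\dagger Nl_S\ge\Lambda'^2A$. Inserting (\ref{eqD}) and (\ref{eqS}) and using $\|\Delta\|\le\eta$, we obtain
\begin{align}
m(1-A)m-mU-U^\dagger m+\eta^2(1-B)&\ge\Lambda^2B,\label{III}\\
m(1-B)m-mU^\dagger-Um+\eta^2(1-A)&\ge\Lambda'^2A.\label{IV}
\end{align}
Our main result is that there are no further restrictions.

\medskip
\noindent\emph{Let $m$ be diagonal with $0\le m_i\le\bar\eta$, let $A,B$ be Hermitian, and define $C,U$ by (\ref{obs}). Then $(m,A,B,Y)$ is attainable if and only if (\ref{I})--(\ref{IV}) hold. In that case it is attained with $\rank B$ heavy doublets and $\rank A$ heavy singlets, and neither number can be reduced.}
\medskip

Necessity has just been shown, and (\ref{ABCU}) shows that fewer heavy fermions are impossible. For sufficiency we must build mass operators with prescribed values, a prescribed gap and a prescribed index. We use Parrott's theorem \cite{Parrott}: if the first block row and the first block column of a $2\times2$ block matrix are given and each has norm at most $\kappa$, the remaining block can be chosen so that the whole matrix has norm at most $\kappa$. It leads to the following interpolation lemma.

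\medskip
\noindent\emph{Let ${\cal K},{\cal K}'$ be finite dimensional Hilbert spaces and $p\ge3$. Let $L,E:\mathbb C^p\to{\cal K}$ and $R,F:\mathbb C^p\to{\cal K}'$ satisfy}
\begin{equation}
L^\dagger E=F^\dagger R,\qquad E^\dagger E\ge\Lambda^2R^\dagger R,\qquad
n_+(\Lambda^2L^\dagger L-F^\dagger F)\le3 .
\label{hyp}
\end{equation}
\emph{After ${\cal K}$ is enlarged by at most three dimensions, there are subspaces $D_L\supset\ran L$ of ${\cal K}$ and $D_R\supset\ran R$ of ${\cal K}'$, and a map $M:D_R\to D_L$ with $\|Mx\|\ge\Lambda\|x\|$ and $\dim\ker M^\dagger=3$, such that}
\begin{equation}
MR=P_{D_L}E,\qquad M^\dagger L=P_{D_R}F,\qquad \dim D_R\le\rank R+p-3 .
\label{interp}
\end{equation}
\emph{Here $P$ denotes the orthogonal projector on the indicated subspace.}
\medskip

To prove the lemma, let $P_E$ project on $\ran E$. The first two conditions in (\ref{hyp}) give
\[
|\langle Ey,Lx\rangle|=|\langle Ry,Fx\rangle|\le\Lambda^{-1}\|Ey\|\,\|Fx\|
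\]
for all $x,y$, so that $\|P_ELx\|\le\|Fx\|/\Lambda$. With $L_\perp=(1-P_E)L$, the two forms
\begin{equation}
S=L_\perp^\dagger L_\perp,\qquad T=\Lambda^{-2}F^\dagger F-L^\dagger P_EL
\end{equation}
are therefore positive semidefinite. The third condition says that $n_+(S-T)\le3$.

Two positive semidefinite forms are diagonal in a common basis $x_1,\dots,x_p$, which need not be orthonormal. By Sylvester's law of inertia we can order it so that $\langle x_k,Sx_k\rangle\le\langle x_k,Tx_k\rangle$ for $k>3$. The vectors $L_\perp x_k$ are orthogonal to each other and to $\ran E$. Let ${\cal N}$ be the span of the first three, where any that vanishes is replaced by a new direction orthogonal to ${\cal K}$. This three dimensional space will carry the zero modes.

Put $L_1=(1-P_{\cal N})L$. Then $L_1^\dagger E=L^\dagger E=F^\dagger R$, and for $x=\sum_kc_kx_k$,
\begin{equation}
\|L_1x\|^2=\|P_ELx\|^2+\sum_{k>3}|c_k|^2\langle x_k,Sx_k\rangle
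\le\|P_ELx\|^2+\langle x,Tx\rangle=\Lambda^{-2}\|Fx\|^2 .
\end{equation}
The space ${\cal J}=\ran E\oplus{\rm span}\{L_\perp x_k:k>3\}$ contains $\ran L_1$ and is orthogonal to ${\cal N}$. We seek $K:{\cal J}\to{\cal K}'$ with
\begin{equation}
KE=R,\qquad K^\dagger F=L_1,\qquad\|K\|\le1/\Lambda .
\label{K}
\end{equation}
Split ${\cal J}$ into $\ran E$ and its complement, and ${\cal K}'$ into $\ran F$ and its complement. The maps $Ey\mapsto Ry$ and $Fx\mapsto L_1x$ are well defined and have norm at most $1/\Lambda$. They prescribe the first block column of $K$ and the adjoint of its first block row. They agree on the common block because $F^\dagger R=L_1^\dagger E$. Parrott's theorem thus supplies $K$.

Now set $D_R=\ran K$ and $D_L=\ran K^\dagger\oplus{\cal N}$. By (\ref{K}) these contain $\ran R$ and $\ran L$. The restriction of $K$ to $\ran K^\dagger$ is a bijection onto $D_R$, and we take $M$ to be its inverse. Then $\|Mx\|\ge\Lambda\|x\|$ and $\ker M^\dagger={\cal N}$. Moreover
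\[
MR=MKE=P_{D_L}E,\qquad M^\dagger L=M^\dagger L_1=(KM)^\dagger F=P_{D_R}F .
\]
Finally $K$ maps $\ran E$ onto $\ran R$, and $\ran E$ has codimension at most $p-3$ in ${\cal J}$. This gives the bound on $\dim D_R$ and proves the lemma.

We return to the main result and assume (\ref{I})--(\ref{IV}). By (\ref{I}) and (\ref{II}) there are maps $l_D,r_S:\mathbb C^3\to{\cal K}=\mathbb C^6$ and $l_S,r_D:\mathbb C^3\to{\cal K}'=\mathbb C^6$ with
\begin{align}
l_D^\dagger l_D&=1-A,& r_S^\dagger r_S&=1-B,& \eta\,l_D^\dagger r_S&=U,\nonumber\\
l_S^\dagger l_S&=A,& r_D^\dagger r_D&=B,& \eta'\,l_S^\dagger r_D&=C.
\label{fact}
\end{align}
We apply the lemma with $p=3$ twice, to
\begin{align}
(L,R,E,F)&=(l_D,\;r_D,\;l_Dm-\eta r_S,\;r_Dm-\eta'l_S)\quad\text{with gap }\Lambda,\label{useD}\\
(L,R,E,F)&=(r_S,\;l_S,\;r_Sm-\eta l_D,\;l_Sm-\eta'r_D)\quad\text{with gap }\Lambda'.\label{useS}
\end{align}
The first condition in (\ref{hyp}) is (\ref{ward}) for (\ref{useD}) and its adjoint for (\ref{useS}), and it follows from (\ref{obs}). The second is (\ref{III}) and (\ref{IV}), respectively. The third is automatic for $3\times3$ matrices.

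We obtain $M:D_R\to D_L$ and $N:S_L\to S_R$ with the required gaps and indices. The spaces $D_L,S_R$ lie in the enlarged ${\cal K}$, the spaces $D_R,S_L$ lie in ${\cal K}'$, and $\dim D_R=\rank B$, $\dim S_L=\rank A$. Define
\begin{equation}
\Delta=\eta\,P_{D_L}\big|_{S_R},\qquad \Delta'=\eta'\,P_{S_L}\big|_{D_R},
\label{yuk}
\end{equation}
and from now on regard the four subspaces as separate flavor spaces. The bounds (\ref{class}) hold. By (\ref{interp}),
\[
Mr_D=P_{D_L}(l_Dm-\eta r_S)=l_Dm-\Delta r_S,\qquad
M^\dagger l_D=P_{D_R}(r_Dm-\eta'l_S)=r_Dm-\Delta'^\dagger l_S ,
\]
which is (\ref{eqD}). Equation (\ref{eqS}) follows in the same way from (\ref{useS}). By (\ref{fact}), $l$ and $r$ are isometries. Since $m_i\le\bar\eta$, they describe the three light fermions of this model, and (\ref{fact}) shows that their couplings are the prescribed ones. This completes the proof. Decoupled heavy multiplets can be added if an infinite model is wanted.

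For fixed $m$ the four conditions are affine in $A,B,Y$. The attainable couplings therefore form a compact convex set, and maximizing any real linear combination of them over all models is a small semidefinite program. Read in the other direction, (\ref{III}) and (\ref{IV}) give the largest gaps $\Lambda$ and $\Lambda'$ compatible with a measured set of couplings.

As a check, take one light flavor and one heavy singlet of bare mass $\Lambda'$ and physical mass $m_H$, with $\|\Delta\|=\eta$. The diagonal entries of ${\cal MM}^\dagger$ are $\eta^2=(1-A)m^2+Am_H^2$ and $\Lambda'^2=Am^2+(1-A)m_H^2$. Eliminating $m_H$ gives $\eta^2(1-A)-m^2(1-2A)=\Lambda'^2A$. This is (\ref{IV}) with equality, for $B=C=0$.

We next include the $W$ boson, which connects two charges $a=u,d$. They share $D_L$, $D_R$ and $M$, but each has its own singlets and Yukawa matrices. The charged current is $(g/\sqrt2)\,(\bar u_L\gamma^\mu V_Ld_L+\bar u_R\gamma^\mu V_Rd_R)$, with $V_L=l_D^{u\dagger}l_D^d$ and $V_R=r_D^{u\dagger}r_D^d$. We collect the observables in $6\times6$ matrices,
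\begin{equation}
{\bf m}=\begin{pmatrix}m^u&0\\0&m^d\end{pmatrix},\qquad
{\bf L}=\begin{pmatrix}1-A_u&V_L\\V_L^\dagger&1-A_d\end{pmatrix},\qquad
{\bf R}=\begin{pmatrix}B_u&V_R\\V_R^\dagger&B_d\end{pmatrix}.
\end{equation}

\medskip
\noindent\emph{Masses $0\le m^a_i\le\bar\eta_a$ and $W$, $Z$ and Higgs couplings are jointly attainable if and only if (\ref{IV}) holds for both charges and the following is true. There exist $6\times6$ matrices ${\bf C}$, ${\bf X}$ and ${\bf Z}$, with diagonal blocks $C_a$, $\eta_a^2(1-B_a)$ and $\eta_a'^2A_a$ respectively, such that with ${\bf U}={\bf Lm}-{\bf mR}+{\bf C}$,}
\begin{gather}
\begin{pmatrix}{\bf L}&{\bf U}\\{\bf U}^\dagger&{\bf X}\end{pmatrix}\ge0,\qquad
\begin{pmatrix}{\bf Z}&{\bf C}\\{\bf C}^\dagger&{\bf R}\end{pmatrix}\ge0,\qquad
{\bf mLm}-{\bf mU}-{\bf U}^\dagger{\bf m}+{\bf X}\ge\Lambda^2{\bf R},\label{W1}\\
n_+\big(\Lambda^2{\bf L}-{\bf mRm}+{\bf mC}^\dagger+{\bf Cm}-{\bf Z}\big)\le3 .\label{W2}
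\end{gather}
\emph{At most nine heavy doublets, and three heavy singlets of each charge, are needed.}
\medskip

For necessity, form the maps on $\mathbb C^6$
\[
L=(l_D^u,\,l_D^d),\quad R=(r_D^u,\,r_D^d),\quad
X=(\Delta_ur_S^u,\,\Delta_dr_S^d),\quad Z=(\Delta_u'^\dagger l_S^u,\,\Delta_d'^\dagger l_S^d).
\]
Equation (\ref{eqD}) becomes $MR=L{\bf m}-X$ and $M^\dagger L=R{\bf m}-Z$. Put ${\bf C}=Z^\dagger R$. Evaluating $L^\dagger MR$ in two ways gives $L^\dagger X={\bf U}$. Then (\ref{W1}) holds with $X^\dagger X$ and $Z^\dagger Z$ in place of ${\bf X}$ and ${\bf Z}$. The vectors $x$ with $Lx\perp\ker M^\dagger$ form a subspace of codimension at most three. On it $\|M^\dagger Lx\|\ge\Lambda\|Lx\|$, by the polar decomposition of $M$. This gives (\ref{W2}) with $Z^\dagger Z$ in place of ${\bf Z}$. The diagonal blocks of $X^\dagger X$ and $Z^\dagger Z$ do not exceed the stated values. We raise them to those values by adding block diagonal positive matrices, which preserves (\ref{W1}) and (\ref{W2}).

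For sufficiency, write the two block matrices in (\ref{W1}) as the Gram matrices of $(L,X)$ and $(Z,R)$. Define $l_D^a$, $r_D^a$, $\eta_ar_S^a$ and $\eta_a'l_S^a$ as the blocks of $L$, $R$, $X$ and $Z$. Then (\ref{fact}) holds for each charge. The lemma with $p=6$, $E=L{\bf m}-X$ and $F=R{\bf m}-Z$ yields a common $M$ with $\dim D_R\le9$. Its three hypotheses are the definition of ${\bf U}$, the last inequality in (\ref{W1}), and (\ref{W2}). The singlet masses and Yukawa matrices are given for each charge by (\ref{useS}) and (\ref{yuk}). The verification of (\ref{eqD}) and (\ref{eqS}) is unchanged.

Condition (\ref{W2}) is the only trace of the index, and it is the exact replacement of CKM unitarity. Indeed, for $\Lambda,\Lambda'\to\infty$ it requires $\rank{\bf L}\le3$ with $A_u=A_d=0$, which says that $V_L$ is unitary.

\section{Largest Flavor-Changing Couplings}

We now solve (\ref{I})--(\ref{IV}) in the cases of physical interest. Define
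\begin{equation}
s=\frac{\eta}{\sqrt{\Lambda^2+\eta^2}},\qquad
s'=\frac{\eta}{\sqrt{\Lambda'^2+\eta^2}},\qquad
y_*=\frac{2\eta'ss'}{v}.
\end{equation}
Let $J$ be a set of flavors with masses at most $\delta\eta$, where $0\le\delta\le1/2$, and let the other masses be at most $\eta$. Consider the following conditions on the $J\times J$ blocks:
\begin{equation}
0\le A\le(1\pm\delta)^2s'^2,\qquad 0\le B\le(1\pm\delta)^2s^2,\qquad
C=\eta'A^{1/2}\,\Omega\,B^{1/2},\quad\|\Omega\|\le1 .
\label{box}
\end{equation}
\emph{With the upper sign they hold in every model. With the lower sign they guarantee attainability, when $A,B,C$ vanish outside the block.}

The condition on $C$ is the standard factorized form of (\ref{II}). For the others we use the increasing convex function $w(b)=\Lambda b-\eta\sqrt{1-b^2}$ on $[0,1]$. Since $w(0)=-\eta$ and $w(s)=0$, convexity gives, for $t\ge0$ and within this interval,
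\begin{equation}
w\big((1+t)s\big)\ge t\eta,\qquad w\big((1-t)s\big)\le-t\eta .
\label{conv}
\end{equation}
Let $x$ be a unit vector supported in $J$, and let $b^2=\langle x,Bx\rangle$. In any model, (\ref{eqD}) gives $\Lambda b\le\delta\eta+\eta\sqrt{1-b^2}$, and so $b\le(1+\delta)s$. The bound on $A$ follows likewise from (\ref{eqS}).

Conversely, assume (\ref{box}) with the lower sign. Outside $J$ all four conditions reduce to $m_k\le\eta$. Inside $J$ we have $U=(\frac12-A)m+m(\frac12-B)+C$. By (\ref{gap}), $\|U\|\le\delta\eta+\eta'ss'\le3\eta/4$, while $1-A\ge4/5$ and $1-B\ge4/5$. Hence (\ref{I}) holds and we may factorize as in (\ref{fact}). The expectation value in $x$ of the left side of (\ref{III}) is then $\|(l_Dm-\eta r_S)x\|^2$, and by (\ref{conv}),
\[
\|(l_Dm-\eta r_S)x\|\ge\eta\sqrt{1-b^2}-\delta\eta\ge\Lambda b .
\]
This proves (\ref{III}), and (\ref{IV}) is proved in the same way.

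For $m=0$ the two signs coincide and $vY=2C$. \emph{The attainable Higgs couplings then fill exactly the ball $\|Y\|\le y_*$}, which contains (\ref{intro}) as a special case. For two massive flavors $J=\{i,j\}$, note that a matrix between $0$ and $b^2$ has off-diagonal entries of modulus at most $b^2/2$. Equations (\ref{Y}) and (\ref{box}) thus give
\begin{equation}
(1-\delta)^2y_*\;\le\;\max_{\rm models}|Y_{ij}|\;\le\;
(1+\delta)^2\Big[y_*+\frac{\delta\eta\,(s^2+s'^2)}{2v}\Big].
\label{maxY}
\end{equation}
The lower value is reached by taking $A$ and $B$ proportional to the identity on $J$, and $\Omega$ unitary and purely off-diagonal. Both $Y_{ij}$ and $Y_{ji}$ then have this modulus, with arbitrary phases, while the $Z$ couplings are exactly flavor diagonal. That Higgs and $Z$ flavor violation can be independent was noted at leading order in Ref.~\cite{Dorsner}. Rank one choices in (\ref{box}) show that the maxima of $|A_{ij}|$ and $|B_{ij}|$ are $s'^2/2$ and $s^2/2$, within the factors $(1\pm\delta)^2$.

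For the top quark $m/\eta$ need not be small. Let all $m_k<\eta$, put $d=(\eta^2-m^2)^{1/2}$, and take $\Lambda=\Lambda'$ large at fixed $m,\eta,\eta'$. Then for $i\ne j$,
\begin{equation}
\max_{\rm models}|Y_{ij}|=\frac{d_id_j}{v\Lambda^2}
\max_{\alpha,\beta}\big(2\eta'\cos\alpha\cos\beta+m_j\sin\alpha\cos\alpha+m_i\sin\beta\cos\beta\big)
+O(\Lambda^{-4}).
\label{top}
\end{equation}
Indeed, (\ref{eqD}) and (\ref{eqS}) show that $A,B,C=O(\Lambda^{-2})$ uniformly over models. Condition (\ref{I}) holds strictly at $A=B=C=0$, and is therefore inactive. Up to factors $1+O(\Lambda^{-2})$, conditions (\ref{III}) and (\ref{IV}) say that $\hat B=\Lambda^2d^{-1}Bd^{-1}$ and $\hat A=\Lambda^2d^{-1}Ad^{-1}$ do not exceed $1$. Write $\hat A_{ii}=\cos^2\alpha$ and $\hat B_{jj}=\cos^2\beta$ with $0\le\alpha,\beta\le\pi/2$. From $\hat A^2\le\hat A$ we get $|\hat A_{ij}|\le\sin\alpha\cos\alpha$, and likewise $|\hat B_{ij}|\le\sin\beta\cos\beta$. Condition (\ref{II}) gives $|C_{ij}|^2\le\eta'^2A_{ii}B_{jj}$. With (\ref{Y}) this proves the upper bound. It is saturated by $A=\xi\xi^\dagger$, $B=\zeta\zeta^\dagger$ and $C=\eta'\xi\zeta^\dagger$, where $\xi=d(e_i\cos\alpha-e_j\sin\alpha)/\Lambda$, $\zeta=d(e_j\cos\beta-e_i\sin\beta)/\Lambda$, and $e_k$ are the flavor basis vectors.

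The results for $Y$ also hold when vector-like fermions in arbitrary $SU(2)\times U(1)$ representations are admitted. For a given color and charge $Q\ne0$, let $D_{L,R}$ comprise all states of half-integer isospin and $S_{L,R}$ all states of integer isospin. Gauge invariant masses do not connect the two classes, and a renormalizable coupling to the Higgs doublet always does. The Lagrangian thus has the form (\ref{lag}) again. If it obeys (\ref{class}), then (\ref{I})--(\ref{IV}) follow as before, although $A$ and $B$ no longer give the $Z$ couplings. By the main result, a model of ordinary doublets and singlets has the same $m$ and $Y$. \emph{Other representations therefore do not enlarge the set of attainable Higgs couplings.}

To compare with Ref.~\cite{F}, we take Yukawa matrices of norm at most $g$ for charged leptons and down-type quarks. Then $\eta=\eta'=\sqrt2M_W=114$ GeV, and for $\Lambda=\Lambda'$,
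\begin{equation}
y_*\simeq1.3\times10^{-3}\,(3\ {\rm TeV}/\Lambda)^2,\qquad
s^2/2\simeq7.2\times10^{-4}\,(3\ {\rm TeV}/\Lambda)^2 .
\end{equation}
The mass corrections in (\ref{maxY}) are at most $4\%$ for the $\tau$. We use $\Gamma(h\to\mu\tau)=m_h(|Y_{\mu\tau}|^2+|Y_{\tau\mu}|^2)/8\pi$ and a total width of $4.1$ MeV \cite{HKZ}. The largest branching ratio is then
\begin{equation}
{\rm Br}(h\to\mu\tau)_{\max}\simeq4.3\times10^{-3}\,(3\ {\rm TeV}/\Lambda)^4 .
\end{equation}
The limit $1.5\times10^{-3}$ \cite{CMS} is thus obeyed by all models precisely when $\Lambda$ exceeds about $3.9$ TeV. For this decay the expectation that a few TeV suffice holds for every spectrum and every flavor structure.

The same is not true of $Z$ exchange. At leading order in the mixing it gives \cite{KO}
\[
{\rm Br}(\mu\to3e)=|A_{e\mu}|^2(2g_L^2+g_R^2)+|B_{e\mu}|^2(g_L^2+2g_R^2),
\]
with $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. The maximum is $1.9\times10^{-7}(3\ {\rm TeV}/\Lambda)^4$. It falls below the limit $10^{-12}$ \cite{KO} only for $\Lambda$ above about $63$ TeV.

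Similarly, take $B=C=0$ in both sectors, and neglect $m_e$ and isospin breaking. Comparison with the charged current decay gives
\begin{equation}
\Gamma(K_L\to e\bar\mu)=\frac{({\rm Re}\,A_{sd})^2\,|A_{e\mu}|^2}{2|V_{us}|^2}\;\Gamma(K^+\to\mu^+\nu).
\end{equation}
At $\Lambda=3$ TeV this reaches $10^{-3}$ times the observed width of $K_L\to\mu\bar\mu$. The estimate $10^{-8}$ in Ref.~\cite{F} therefore needs an assumption on the flavor structure, in addition to the bound on the size of the couplings.

We finally examine what happens if only the individual entries of $\Delta$ and $\Delta'$ are bounded by $\eta$. We work in the basis where $M$ and $N$ are diagonal, with heavy masses $M_k$ and $M_k'$. Let the first $n$ heavy levels of each kind have Yukawa couplings, and put
\begin{equation}
\sigma=\sum_{k\le n}\frac{\eta}{M_k},\qquad\sigma'=\sum_{k\le n}\frac{\eta}{M'_k}.
\end{equation}
Denote by $\|\cdot\|_1$ the sum of the moduli of the components. For a normalized eigenstate of mass at most $\eta$, equations (\ref{eqD}) and (\ref{eqS}) give
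\[
\|r_D\|_1\le\sigma(1+\|r_S\|_1),\qquad\|r_S\|_1\le\sqrt3+\sigma'(1+\|r_D\|_1).
\]
If $\sigma,\sigma'\le1/2$, it follows that $\|r_D\|_1\le5\sigma$, and in the same way $\|l_S\|_1\le5\sigma'$. Between such states, for every $n$,
\begin{equation}
|A_{ij}|\le25\sigma'^2,\qquad|B_{ij}|\le25\sigma^2,\qquad|C_{ij}|\le25\eta\sigma\sigma' .
\end{equation}
A spectrum with small $\sum_k\eta/M_k$ and $\sum_k\eta/M_k'$ thus decouples, as assumed for sparse spectra in Ref.~\cite{F}.

Wide level spacing alone does not suffice. Take $M_k=2k\Lambda$ and $M'_k=(2k+1)\Lambda$ with $\Lambda\gg\eta$, and choose $n$ so large that $\sigma,\sigma'\ge1$. Fix $i\ne j$. In $\Delta$, couple the light singlet $j$ to each of the $n$ heavy doublets, and the light doublet $i$ to each of the $n$ heavy singlets, with strength $\eta$. Set $\Delta_{ij}=-\eta$ and all other entries to zero. Let all $n^2$ entries of $\Delta'$ equal $\eta/\sigma\sigma'$. Substitution in (\ref{eqD}) and (\ref{eqS}) shows that there are exact zero modes $r$ and $l$ with light components $e_j$ and $e_i$, and heavy components
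\begin{equation}
(r_D)_k=-\frac\eta{M_k},\qquad(r_S)_k=\frac\eta{\sigma'M_k'},\qquad
(l_S)_k=-\frac\eta{M_k'},\qquad(l_D)_k=\frac\eta{\sigma M_k}.
\end{equation}
Their norms are $1+O(\eta^2/\Lambda^2)$, and $l_S^\dagger\Delta'r_D=\eta$. The heavy-heavy block of ${\cal M}$ is block triangular with an inverse of norm $O(1/\Lambda)$. By interlacing of singular values, there are still only three light fermions. Infinitesimal diagonal Yukawa couplings split them and fix their flavor basis. We find
\begin{equation}
Y_{ij}=\frac{2\eta}{v}\big[1+O(\eta^2/\Lambda^2)\big],
\end{equation}
which for $\eta=gv/\sqrt2$ tends to $\sqrt2\,g$ as $\Lambda\to\infty$. A related importance of high Kaluza-Klein levels is known in warped models \cite{ATZ}. A norm bound as in (\ref{class}) excludes this behavior.

\section{Discussion}

The conditions (\ref{I})--(\ref{IV}), and their extension (\ref{W1}), (\ref{W2}), contain everything that the gap, the index and the Yukawa norms imply for the tree-level couplings of one boson to two light fermions. Since each solution is realized by a model, no stronger bound follows from these assumptions. Every infinite tower is reproduced exactly, in all these couplings, by a finite model with no smaller gap and no larger Yukawa norms. Measuring them can therefore never distinguish the analytic index of an infinite mass operator from an ordinary mismatch of finite dimensions.

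The results concern tree-level couplings. Dipole transitions and oblique corrections depend on further details of the heavy sector, and closed loops of an infinite tower require summability conditions that we have not imposed. In particular, radiative lepton decays restrict the flavor-changing Higgs couplings of specific models far below the maxima found here \cite{HRS,DMSS}. We have also allowed cancellations among the contributions to the light masses. Such experimental or naturalness requirements select a subset of the region determined above.

\begin{thebibliography}{99}
\bibitem{F}
K. Fujikawa, \emph{Physical Implications of a Vector-like Extension of the Standard Model}, talk at the KOSEF-JSPS Winter School, Seoul (1996); Prog. Theor. Phys. {\bf 92}, 1149 (1994).

\bibitem{LL}
P. Langacker and D. London, Phys. Rev. D {\bf 38}, 886 (1988).\\
C. P. Burgess \emph{et al.}, hep-ph/9312291.

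\bibitem{APS}
F. del Aguila, M. P\'erez-Victoria and J. Santiago, JHEP {\bf 09}, 011 (2000).

\bibitem{RS}
S. Casagrande, F. Goertz, U. Haisch, M. Neubert and T. Pfoh, arXiv:0807.4937; arXiv:1005.4315.

\bibitem{HRS}
J. Herrero-Garc\'{\i}a, N. Rius and A. Santamaria, arXiv:1605.06091.

\bibitem{Dorsner}
I. Dor\v{s}ner \emph{et al.}, arXiv:1502.07784.

\bibitem{pheno}
A. J. Buras, C. Grojean, S. Pokorski and R. Ziegler, arXiv:1105.3725.\\
K. Ishiwata, Z. Ligeti and M. B. Wise, arXiv:1506.03484.\\
B. A. Erdelyi, R. Gr\"ober and N. Selimovi\'c, arXiv:2410.08272.

\bibitem{DMSS}
G. Daberstiel, K. M\"ohling, D. St\"ockinger and H. St\"ockinger-Kim, JHEP {\bf 07}, 259 (2026), arXiv:2603.21414.

\bibitem{dil}
K. Bielas, W. Flieger, J. Gluza and M. Gluza, Phys. Rev. D {\bf 98}, 053001 (2018).\\
See also \emph{Geometry of the neutrino mixing space}, arXiv:2201.06036, and \emph{Bounds on the mixing of additional neutrino and quark states from matrix theory}, arXiv:2612.07242.

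\bibitem{ZZ}
C. Zhang and S.-Y. Zhou, arXiv:2005.03047.

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\bibitem{Parrott}
S. Parrott, J. Funct. Anal. {\bf 30}, 311 (1978).\\
C. Davis, W. M. Kahan and H. F. Weinberger, SIAM J. Numer. Anal. {\bf 19}, 445 (1982).

\bibitem{HKZ}
R. Harnik, J. Kopp and J. Zupan, arXiv:1209.1397.

\bibitem{CMS}
CMS Collaboration, arXiv:2105.03007.

\bibitem{KO}
For the rate in terms of four-fermion couplings, see Y. Kuno and Y. Okada, Rev. Mod. Phys. {\bf 73}, 151 (2001).\\
The limit is from U. Bellgardt \emph{et al.}, Nucl. Phys. {\bf B299}, 1 (1988).

\bibitem{ATZ}
A. Azatov, M. Toharia and L. Zhu, arXiv:0906.1990.
\end{thebibliography}
\end{document}
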